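\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\NP}{\mathbf{NP}}
\newcommand{\NEXP}{\mathbf{NEXPTIME}}
\newcommand{\dep}[1]{\mathrm{dep}(#1)}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\node}[1]{\langle #1\rangle}
\newcommand{\MC}{\mathrm{MULTICAST}}
\newcommand{\UC}{\mathrm{UNICAST}}
\newcommand{\GU}{\mathrm{GUESS}}
\newcommand{\IX}{\mathrm{INDEX}}
\newcommand{\HAT}{\mathrm{HAT}}

\begin{document}

\title[Network Coding and Guessing Games over Fixed Alphabets]{Solvability in Network Coding and Guessing Games over Fixed Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
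The complexity of network coding is understood in two settings. Solvability by a linear code over a fixed field is $\NP$-complete, and solvability by an arbitrary code over an unrestricted finite alphabet is undecidable. For arbitrary codes over a fixed alphabet, a gap has remained between $\NP$-hardness and the evident $\NEXP$ upper bound. This paper closes the gap. For every alphabet size $q\geq 2$ the problem is $\NEXP$-complete, already for multicast networks with a single layer of coding nodes. The same bound holds for multiple-unicast networks, for guessing numbers of digraphs, and for index coding. We also show that the hat guessing game on digraphs is $\NEXP$-complete for every fixed number $q\geq 4$ of colours. The proofs treat coding functions as witnesses of dependence atoms, a method taken from the complexity theory of propositional dependence logic.
\end{abstract}

\maketitle

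\section{Introduction}

Many problems of communication have a common form. Several agents each see a part of the data, each applies a function of its own choice to that part, and the results must meet a global requirement on every input. In network coding \cite{ACLY} the agents are the nodes of an acyclic network, and every receiver must recover the messages it asks for. Index coding \cite{BBJK}, the guessing games of Riis \cite{Riis}, and hat guessing games \cite{BHKL} have the same form. In this article we determine how hard it is to decide whether suitable functions exist once the alphabet is fixed.

Dependence logic \cite{Vaananen} has an atom for describing such agents. The formula
\begin{equation}\label{eq:dep}
\dep{x_1,\ldots,x_n,y}
\end{equation}
holds in a set of assignments if some function, called a \emph{witness}, computes $y$ from $x_1,\ldots,x_n$ throughout the set. A network code is a family of witnesses, one for each coding node. The network says which arguments a witness may read, but says nothing else about it. Since the table of a witness can be exponentially larger than the network, the obvious algorithm takes nondeterministic exponential time.

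Much is known about network coding under other assumptions. In a multicast network all receivers ask for all messages. Over large finite fields, such a network is solvable exactly when a max-flow condition holds, and a linear solution can then be found in polynomial time \cite{ACLY,LYC,Jaggi}. Rasala Lehman and Lehman \cite{LL} showed that small alphabets make the problem $\NP$-hard, and Langberg and Sprintson \cite{LS} studied hardness of approximation for linear and general codes. Linear solvability over a fixed field is in $\NP$. However, Dougherty, Freiling, and Zeger \cite{DFZ} found binary multicast networks all of whose solutions are nonlinear. For general demands and an unrestricted alphabet, Li \cite{Li} proved solvability undecidable; see also K\"uhne and Yashfe \cite{KY}. For arbitrary codes over a fixed alphabet we know of no earlier lower bound beyond $\NP$-hardness.

Two neighbouring problems are known to be hard for exponential time. Bridoux, Durbec, Perrot, and Richard \cite{BDPR} proved that it is $\NEXP$-complete to decide, given a \emph{signed} digraph and a number $k$, whether some Boolean network on that digraph has at least $k$ fixed points. Makowski \cite{Makowski} proved that implication between conditional independence statements on binary random variables is co-$\NEXP$-hard. The first problem can prescribe monotonicity of the local functions, and the second can prescribe stochastic independence between arbitrary variables. Neither kind of constraint is part of a coding network.

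Our point of departure is Hannula's analysis of validity and entailment in dependence logics \cite{Hannula}, which builds on work of Virtema \cite{Virtema}. Its upper bounds replace dependence atoms by guessed witnesses. Its lower bound \cite[Section 5]{Hannula} goes the other way: the function variables of a dependency quantified Boolean formula become witnesses of dependence atoms over a complete team. We follow this plan. The difficulty is that a network has no literals with which to state the matrix of the formula. A code may relabel its symbols, and it may ignore an input that it finds inconvenient. We overcome this with a rigidity lemma. For each alphabet size, a multicast network of constant size forces its nodes to compute, up to relabelling, all balanced functions of three messages.

It follows that multicast solvability is $\NEXP$-complete for every fixed alphabet size $q\geq2$. In particular the problem is not in $\NP$, without any unproved assumption. The bound carries over to multiple-unicast networks, guessing numbers, and index coding.

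We also treat the hat guessing game on digraphs \cite{BHKL,GG}, in which the players win if at least one of them names the colour of their own hat. This game is a disjunction of dependence atoms. Here we use a second observation from the proof in \cite{Hannula}: over two values, the complement of the graph of a function is again the graph of a function. With two colours the game is decidable in polynomial time \cite{BHKL}. We prove it $\NEXP$-complete for each fixed number of colours from four on. Table \ref{tab} collects the results.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:def} defines the problems, and Section \ref{sec:upper} gives the upper bound. Section \ref{sec:bal} proves the rigidity lemma, which Section \ref{sec:lower} uses to establish hardness for multicast networks. Section \ref{sec:net} states the exact bounds for network coding. Sections \ref{sec:guess} and \ref{sec:hat} turn to guessing games, index coding, and hat guessing, and Section \ref{sec:concl} concludes. All reductions are polynomial-time many-one reductions.

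\section{Coding Networks and Guessing Games}\label{sec:def}

We write $[q]=\{0,\ldots,q-1\}$ and add its elements modulo $q$. Digraphs are finite and have no loops. The set of in-neighbours of a vertex $v$ is $N(v)$, and we say that $v$ \emph{sees} the vertices in $N(v)$. A \emph{team} is a set of assignments with a common domain. It satisfies a disjunction if it is a union of subteams satisfying the respective disjuncts.

\medskip
\noindent\textbf{1) Network coding.} A \emph{network} is an acyclic digraph whose vertices are divided into \emph{sources}, \emph{relays}, and \emph{terminals}. Sources have no incoming arcs and terminals have no outgoing arcs. Each terminal \emph{demands} a set of sources.

\begin{defi}
A \emph{$q$-ary code} gives each relay $v$ a function $[q]^{N(v)}\to[q]$. Every assignment of values in $[q]$ to the sources, called a \emph{message vector}, then extends uniquely to the relays. The code is a \emph{solution} if the team of all these extensions satisfies $\dep{N(t),s}$ whenever a terminal $t$ demands a source $s$.
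\end{defi}

A network is \emph{multicast} if every terminal demands every source. It is \emph{multiple-unicast} if the demands form a bijection between terminals and sources. It is \emph{shallow} if its relays see only sources. We write $\MC_q$ and $\UC_q$ for the problems of deciding whether a multicast or a multiple-unicast network, respectively, has a $q$-ary solution.

Networks are often defined with one symbol on each arc instead of each vertex. To pass to that model, replace every source and relay by a single arc whose tail receives the incoming arcs and whose head emits the outgoing ones. The head can do no better than copy its symbol, so solvability is preserved. In the multicast case one may also place all $n$ messages at one node with $n$ outgoing arcs. In any solution these arcs carry a bijective image of the message vector, which can be taken to be the vector itself. Our lower bounds therefore hold in these models too.

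\medskip
\noindent\textbf{2) Guessing games.} A \emph{$q$-ary strategy} on a digraph $D=(V,E)$ gives each vertex $v$ a function $f_v\colon[q]^{N(v)}\to[q]$. The vertex $v$ is \emph{right} on $x\in[q]^V$ if $f_v(x|_{N(v)})=x_v$, and \emph{wrong} otherwise. A \emph{fixed point} is an $x$ on which all vertices are right. The problem $\GU_q$ asks, given $D$ and $k$, whether some strategy has at least $q^k$ fixed points, that is, whether the $q$-ary guessing number of $D$ is at least $k$.

\medskip
\noindent\textbf{3) Index coding.} A \emph{$q$-ary index code} of length $\ell$ for $D$ is a map $C\colon[q]^V\to[q]^\ell$ such that, for each $v$, the pair $(C(x),x|_{N(v)})$ determines $x_v$. The problem $\IX_q$ asks, given $D$ and $\ell$, whether such a code exists.

\medskip
\noindent\textbf{4) Hat guessing.} A strategy is \emph{winning} if on every $x$ at least one vertex is right. The problem $\HAT_q$ asks whether a given digraph has a winning $q$-ary strategy. Equivalently, it asks whether the complete team $[q]^V$ satisfies
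\begin{equation}\label{eq:hat}
\bigvee_{v\in V}\dep{N(v),v}.
\end{equation}
As an intermediate step we shall also use \emph{hat games} in which each vertex has its own number of colours. Strategies and winning are defined for them in the same way.

\section{Upper Bound for Solvability}\label{sec:upper}

The upper bound is the standard one: we guess the witnesses and test them on the complete team.

\begin{thm}\label{thm:upper}
The problems $\MC_q$, $\UC_q$, $\GU_q$, $\IX_q$, and $\HAT_q$ are in $\NEXP$, even if $q$ is part of the input and is written in binary.
\end{thm}

\begin{proof}
Let the digraph have $n$ vertices. We may assume $k,\ell\leq n$, as the other instances are trivial. A code or a strategy consists of at most $n$ tables, each with at most $q^n$ entries. An index code is a table with $q^n$ entries of length $\ell$. We guess the tables and check the defining condition by running through all assignments or all pairs of assignments. This takes time polynomial in $q^n$.
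\end{proof}

\section{Balanced Functions}\label{sec:bal}

For the lower bound we must force a relay to compute a prescribed nonlinear function. Section \ref{sec:rigid} shows that the family of all balanced functions is determined, up to relabelling, by which of its subfamilies separate points. Section \ref{sec:gadget} turns this into a network.

\subsection{Rigidity of Balanced Functions}\label{sec:rigid}

Fix $q\geq 2$, and let $\Omega=[q]^3$, $M=q^3$, and $m=q^2$. Note that $m\geq4$. A function $f\colon\Omega\to[q]$ is \emph{balanced} if it takes each value exactly $m$ times. Let $\calB$ be the set of balanced functions. A family of functions on $\Omega$ is \emph{separating} if any two distinct points are distinguished by one of its members. An \emph{edge} is a two-element subset of $\Omega$, and for an edge $e=\{u,v\}$ we put
\[
\calB_e=\{f\in\calB\mid f(u)=f(v)\}.
\]
Thus a subfamily of $\calB$ is not separating iff it is contained in some $\calB_e$.

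\begin{lem}\label{lem:triangle}
Let $e,e',e''$ be edges with $\calB_e\cap\calB_{e'}\subseteq\calB_{e''}$. Then $e''\in\{e,e'\}$, or the three edges form a triangle.
\end{lem}

\begin{proof}
Otherwise the endpoints $u,v$ of $e''$ lie in different components of the graph on $\Omega$ with edges $e$ and $e'$. This graph has either one nontrivial component, with at most three points, or two, with two points each. Give the value $0$ to the component of $u$ and the value $1$ to that of $v$. If one nontrivial component remains, give it the value $0$. If two remain, give them the values $0$ and $1$. Each value has now been used at most four times. Since $m\geq4$, the assignment extends to a balanced function, which lies in $\calB_e\cap\calB_{e'}$ but not in $\calB_{e''}$.
\end{proof}

The next proof starts with the averaging argument of the Plotkin bound \cite{Plotkin}. It ends by recovering points from edges, as in Whitney's theorem on line graphs \cite{Whitney}.

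\begin{lem}[Rigidity]\label{lem:rigid}
Assign to every $f\in\calB$ a function $\hat f\colon\Omega\to[q]$. Assume that $\{\hat f\mid f\in F\}$ is separating whenever $F\subseteq\calB$ is separating. Then there is a permutation $\pi$ of $\Omega$ such that, for all $f\in\calB$ and $a,b\in\Omega$,
\begin{equation}\label{eq:rigid}
\hat f(a)=\hat f(b)\quad\Leftrightarrow\quad f(\pi a)=f(\pi b).
\end{equation}
\end{lem}

\begin{proof}
Choose $f$ uniformly at random from $\calB$. The set $\calB$ is invariant under all permutations of $\Omega$. Hence the probability that $f$ is constant on two, respectively three, given distinct points is
\[
\rho_2=\frac{m-1}{M-1},\qquad\text{respectively}\qquad
\rho_3=\frac{(m-1)(m-2)}{(M-1)(M-2)}<\rho_2.
\]

For $a\neq b$ let $C_{ab}=\{f\in\calB\mid\hat f(a)=\hat f(b)\}$. By the assumption, $C_{ab}$ is not separating. Choose an edge $e_{ab}=e_{ba}$ with $C_{ab}\subseteq\calB_{e_{ab}}$. Then $\Pr[f\in C_{ab}]\leq\rho_2$. So the expected number of ordered pairs of distinct points on which $\hat f$ is constant is at most $M(M-1)\rho_2=M(m-1)$.

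On the other hand, a function $\Omega\to[q]$ with fibres of sizes $n_0,\ldots,n_{q-1}$ is constant on
\[
\sum_i n_i^2-M\ \geq\ \frac{M^2}{q}-M\ =\ M(m-1)
\]
such pairs, with equality only if it is balanced. Both estimates must therefore be equalities. We conclude that every $\hat f$ is balanced and that
\begin{equation}\label{eq:C}
C_{ab}=\calB_{e_{ab}}\qquad\text{for all }a\neq b.
\end{equation}

Now let $a,b,c$ be distinct. The intersection of any two of $C_{ab},C_{bc},C_{ac}$ is contained in the third. By \eqref{eq:C} and Lemma \ref{lem:triangle}, the edges $e_{ab},e_{bc},e_{ac}$ are either all equal or form a triangle. The probability that $\hat f$ is constant on $\{a,b,c\}$ is $\rho_2$ in the first case and $\rho_3$ in the second. Since every $\hat f$ is balanced, these probabilities sum, over all ordered triples of distinct points, to
\[
M(m-1)(m-2)=M(M-1)(M-2)\rho_3.
\]
As $\rho_2>\rho_3$, the first case never occurs.

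For a fixed $a$, the $M-1\geq7$ edges $e_{ab}$ are thus distinct and intersect pairwise. Four or more such edges always have a common point, which we call $\pi a$. Suppose that $\pi a=\pi b$ for some $a\neq b$. For any third point $c$, this common value lies on all of $e_{ab},e_{ac},e_{bc}$, which is impossible in a triangle. Hence $\pi$ is a permutation, and $e_{ab}=\{\pi a,\pi b\}$. Now \eqref{eq:rigid} follows from \eqref{eq:C}.
\end{proof}

\subsection{From Balanced Functions to Multicast Networks}\label{sec:gadget}

Let $s_1,s_2,s_3$ be distinct sources of a multicast network. The \emph{gadget} $G(s_1,s_2,s_3)$ has a node $\node f$ for each $f\in\calB$. If $f$ is the $i$th projection, then $\node f$ is the source $s_i$ itself. Otherwise $\node f$ is a new relay that sees $s_1,s_2,s_3$. For each separating $F\subseteq\calB$ the gadget has a terminal, which sees the nodes $\node f$ with $f\in F$ and all sources other than $s_1,s_2,s_3$. The number of relays and terminals in the gadget depends only on $q$.

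\begin{lem}\label{lem:gadget}
If every relay $\node f$ computes $f$, then the demands of all terminals of the gadget are met. Conversely, if these demands are met and $\node f$ computes $\hat f$, then \eqref{eq:rigid} holds for a permutation of the form
\[
\pi(a_1,a_2,a_3)=(\pi_1a_1,\pi_2a_2,\pi_3a_3),
\]
where $\pi_1,\pi_2,\pi_3$ are permutations of $[q]$.
\end{lem}

\begin{proof}
The terminal for $F$ recovers all messages iff $\{\hat f\mid f\in F\}$ is separating. This gives the first claim, and it shows that Lemma \ref{lem:rigid} applies in the second. For the $i$th projection, \eqref{eq:rigid} says that $a_i=b_i$ iff $(\pi a)_i=(\pi b)_i$. So $(\pi a)_i$ is an injective function of $a_i$ alone.
\end{proof}

\section{Lower Bound for Multicast Solvability}\label{sec:lower}

We now prove that $\MC_q$ is $\NEXP$-hard. As in \cite{Virtema,Hannula}, we reduce from dependency quantified Boolean formulae.

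\begin{defi}
A \emph{dependency quantified Boolean formula} (DQBF) consists of universal variables $p_1,\ldots,p_n$, existential variables $y_1,\ldots,y_r$, a list $\bar c_j$ of universal variables for each $y_j$, and a propositional formula $\theta$ in these variables. It is \emph{true} if there are functions $f_j\colon\{0,1\}^{|\bar c_j|}\to\{0,1\}$ such that $\theta$ holds under every assignment with $y_j=f_j(\bar c_j)$ for all $j$.
\end{defi}

\begin{thm}[\cite{PRA}]\label{thm:dqbf}
Deciding whether a DQBF is true is $\NEXP$-complete.
\end{thm}

We may assume that $n\geq1$. We may also assume that $\theta$ is in conjunctive normal form, by introducing for each subformula an existential variable that depends on all universal ones. We write literals as $x=\varepsilon$, where $x$ is a variable and $\varepsilon\in\{0,1\}$.

The network will have two special messages $A$ and $B$, and a relay for each literal. The relay passes on $A$ when its literal is true and $B$ when it is false. Letting a choice between two messages stand for a truth value goes back to \cite{LL}. Here the choice is itself a function of other messages, and this function serves as the witness $f_j$. The gadgets ensure that the choice cannot be constant for a universal variable.

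\begin{thm}\label{thm:lower}
For every $q\geq2$, the problem $\MC_q$ is $\NEXP$-hard, even for shallow networks.
\end{thm}

\begin{proof}
Let a DQBF be given as above. The sources of the network are $p_1,\ldots,p_n,A,B$, and every terminal demands all of them. For $p\in[q]$ let $\tau(p)=0$ if $p=0$, and $\tau(p)=1$ otherwise. For $\varepsilon\in\{0,1\}$ define
\[
\mu_\varepsilon(p,a,b)=\begin{cases}a&\text{if }\tau(p)=\varepsilon,\\ b&\text{otherwise.}\end{cases}
\]
Both $\mu_0$ and $\mu_1$ are balanced. So is $(p,a,b)\mapsto L(a,b)$ for every Latin square $L\colon[q]^2\to[q]$.

The network contains the gadgets $G(p_i,A,B)$ for $i=1,\ldots,n$. We write $\node{p_i=\varepsilon}$ for the node of $\mu_\varepsilon$ in the $i$th gadget, and $\node L$ for the node of the Latin square $L$ in the first gadget. For each $j$ we add two relays $\node{y_j=0}$ and $\node{y_j=1}$, which see $\bar c_j$, $A$, and $B$. Finally we add the following terminals, each of which sees $p_1,\ldots,p_n$ in addition to the nodes listed.
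\begin{enumerate}
\item[(T1)] For all $j$, $\varepsilon$, and $L$, a terminal that sees $\node{y_j=\varepsilon}$ and $\node L$.
\item[(T2)] For each $j$, a terminal that sees $\node{y_j=0}$ and $\node{y_j=1}$.
\item[(T3)] For each clause of $\theta$, a terminal that sees $B$ and the relays of the literals of the clause.
\end{enumerate}
The network is shallow, and for fixed $q$ it can be built in polynomial time. We show that it has a $q$-ary solution iff the DQBF is true.

Assume first that the DQBF is true, with functions $f_1,\ldots,f_r$. Let each gadget relay $\node f$ compute $f$. Let $\node{y_j=\varepsilon}$ output $A$ if $f_j(\tau(\bar c_j))=\varepsilon$, and $B$ otherwise, where $\tau$ is applied coordinatewise. The gadget terminals are served by Lemma \ref{lem:gadget}. Every other terminal sees $p_1,\ldots,p_n$ and hence knows which message each literal relay outputs. A terminal of type (T1) receives $L(A,B)$ and one of $A,B$, and these determine the other. A terminal of type (T2) receives both $A$ and $B$. A terminal of type (T3) sees $B$, and it receives $A$ from a true literal of its clause. So the code is a solution.

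Assume then that a solution is given. Call a value $\bar p\in[q]^n$ of $p_1,\ldots,p_n$ a \emph{context}. In a fixed context each relay computes a function of $(A,B)$. Say that the relay \emph{forwards} $A$ if this function is a permutation of $[q]$ applied to $A$, and likewise for $B$. Since $q\geq2$, no relay forwards both.

Consider a universal variable $p_i$. Let $\pi_1$ be the first permutation that Lemma \ref{lem:gadget} gives for the $i$th gadget, and put $\tau_i(p)=\tau(\pi_1p)$. Then $\tau_i$ maps $[q]$ onto $\{0,1\}$. By \eqref{eq:rigid}, the relay $\node{p_i=\varepsilon}$ forwards $A$ if $\tau_i(p_i)=\varepsilon$, and it forwards $B$ otherwise.

Next consider a relay $\node{y_j=\varepsilon}$, and let $g\colon[q]^2\to[q]$ be the function it computes in some context. We claim that
\begin{equation}\label{eq:diag}
g(a,b)\neq g(a',b')\qquad\text{whenever }a\neq a'\text{ and }b\neq b'.
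\end{equation}
Let $\pi_2,\pi_3$ be the permutations given by Lemma \ref{lem:gadget} for the first gadget. Choose permutations $\sigma,\sigma'$ of $[q]$ with
\[
\sigma(\pi_2a)=0,\quad\sigma(\pi_2a')=1,\quad\sigma'(\pi_3b)=1,\quad\sigma'(\pi_3b')=0.
\]
The Latin square $L(u,v)=\sigma(u)+\sigma'(v)$ has the same value at $(\pi_2a,\pi_3b)$ and $(\pi_2a',\pi_3b')$. By \eqref{eq:rigid}, the node $\node L$ does not distinguish $(a,b)$ from $(a',b')$ in our context. The corresponding terminal of type (T1) must distinguish them, and \eqref{eq:diag} follows.

By \eqref{eq:diag}, each fibre of $g$ lies within one row or one column of the grid $[q]^2$. There are at most $q$ fibres and they cover $q^2$ cells, so each fibre is a whole row or a whole column. A row always meets a column, so the fibres are all rows or all columns. In other words, $\node{y_j=\varepsilon}$ forwards $A$ or $B$. By (T2), the relays $\node{y_j=0}$ and $\node{y_j=1}$ do not forward the same message. Hence in each context there is exactly one $\varepsilon$ such that $\node{y_j=\varepsilon}$ forwards $A$. These two relays see no source other than $\bar c_j,A,B$, so this $\varepsilon$ is a function $F_j(\bar c_j)$ of the values of $\bar c_j$.

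Each context now defines a truth assignment, in which $p_i$ has the value $\tau_i(p_i)$ and $y_j$ has the value $F_j(\bar c_j)$. The relay of a true literal forwards $A$, and the relay of a false literal forwards $B$. A terminal of type (T3) could not recover $A$ if all its literal relays forwarded $B$. So the assignment satisfies every clause of $\theta$.

Finally, choose maps $\iota_i\colon\{0,1\}\to[q]$ with $\tau_i(\iota_i(\varepsilon))=\varepsilon$. Let $f_j$ be the function obtained from $F_j$ by applying $\iota_i$ to the argument $p_i$, for each $p_i$ in $\bar c_j$. For any $(\varepsilon_1,\ldots,\varepsilon_n)\in\{0,1\}^n$, the context $(\iota_1(\varepsilon_1),\ldots,\iota_n(\varepsilon_n))$ defines the assignment with $p_i=\varepsilon_i$ and $y_j=f_j(\bar c_j)$. Hence $f_1,\ldots,f_r$ show that the DQBF is true. The claim now follows from Theorem \ref{thm:dqbf}.
\end{proof}

\section{Solvability in Multicast and Multiple-Unicast Networks}\label{sec:net}

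Theorems \ref{thm:upper} and \ref{thm:lower} together give the exact complexity of multicast solvability.

\begin{thm}\label{thm:mc}
For every $q\geq2$, the problem $\MC_q$ is $\NEXP$-complete, and it remains so for shallow networks.
\end{thm}

Dougherty and Zeger \cite{DZ} showed how to convert any network into a multiple-unicast one. For multicast networks there is a shorter conversion, which also has a property that we need in the next section.

\begin{lem}\label{lem:uc}
From a multicast network $\calN$ one can build in polynomial time a multiple-unicast network $\calN'$ such that, for every $q$, the network $\calN$ has a $q$-ary solution iff $\calN'$ has one. Moreover, no terminal of $\calN'$ sees the source that it demands.
\end{lem}

\begin{proof}
Let $\calN$ have sources $s_1,\ldots,s_n$ and terminals $t_1,\ldots,t_k$. The sources of $\calN'$ are new vertices $h_{j,i}$, for $j\leq k$ and $i\leq n$. Each $s_i$ becomes a relay that sees $h_{1,i},\ldots,h_{k,i}$, and the relays of $\calN$ are kept. Each $t_j$ is replaced by terminals $t_{j,1},\ldots,t_{j,n}$. The terminal $t_{j,i}$ demands $h_{j,i}$. It sees $N(t_j)$ and all $h_{j',i'}$ with $j'\neq j$.

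Given a solution of $\calN$, let $s_i$ compute $\sum_jh_{j,i}$. Then $t_{j,i}$ recovers $s_i$ and subtracts the other summands.

Conversely, take a solution of $\calN'$. Fix $j$, and fix the values of all $h_{j',i'}$ with $j'\neq j$. The terminals $t_{j,1},\ldots,t_{j,n}$ have the same inputs, and between them they recover $(h_{j,1},\ldots,h_{j,n})$. So the composite map
\[
(h_{j,1},\ldots,h_{j,n})\ \mapsto\ (s_1,\ldots,s_n)\ \mapsto\ \text{the values on }N(t_j)
\]
is injective. The first map goes from $[q]^n$ to $[q]^n$, so it is a bijection. Hence the second map is injective on all of $[q]^n$. As $j$ was arbitrary, the functions of the old relays form a solution of $\calN$.
\end{proof}

\begin{thm}\label{thm:uc}
For every $q\geq2$, the problem $\UC_q$ is $\NEXP$-complete.
\end{thm}

\begin{proof}
Combine Theorems \ref{thm:upper} and \ref{thm:lower} with Lemma \ref{lem:uc}.
\end{proof}

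The nondeterministic time hierarchy theorem gives $\NP\neq\NEXP$, which yields the following.

\begin{cor}\label{cor:np}
For $q\geq2$, neither $\MC_q$ nor $\UC_q$ is in $\NP$. In particular, neither problem reduces in polynomial time to linear solvability over a fixed finite field.
\end{cor}

\section{Solvability in Guessing Games and Index Coding}\label{sec:guess}

Next we transfer the lower bound to two problems on digraphs. The connections that we use are known. The one with guessing games is due to Riis \cite{Riis}, and the index code below is that of Effros, El Rouayheb, and Langberg \cite{EEL}. We give the short proofs, since we need the alphabet to be preserved exactly.

Let $\calN$ be a multiple-unicast network with $k$ sources and $\ell$ relays, in which no terminal sees the source it demands. Let $D$ be the digraph on $k+\ell$ vertices obtained by merging each terminal with that source.

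\begin{lem}\label{lem:equiv}
The following are equivalent:
\begin{enumerate}
\item $\calN$ has a $q$-ary solution;
\item $D$ has a $q$-ary index code of length $\ell$;
\item some $q$-ary strategy on $D$ has at least $q^k$ fixed points.
\end{enumerate}
\end{lem}

\begin{proof}
(1)$\Rightarrow$(2). Given an assignment $x$ to the vertices of $D$, run the solution on the message vector formed by the source coordinates of $x$. Let $g_v$ be the resulting value of the source or relay $v$. The codeword consists of the $\ell$ symbols $x_v+g_v$, where $v$ ranges over the relays. From the codeword and $x|_{N(v)}$, a vertex $v$ can compute $g_u$ for all $u\in N(v)$. If $v$ is a relay, it then computes $g_v$ and obtains $x_v$ from the codeword. If $v$ is a source, it obtains $x_v$ in the way its terminal does.

(2)$\Rightarrow$(3). Some codeword is the image of at least $q^{k+\ell}/q^\ell=q^k$ assignments. Let each vertex decode as if this codeword had been sent. All these assignments are then fixed points.

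(3)$\Rightarrow$(1). The functions of the relays form a code for $\calN$. A fixed point is the extension of its own message vector under this code. There are only $q^k$ message vectors, so all their extensions are fixed points. The function of each merged vertex therefore recovers the demanded message on every message vector.
\end{proof}

\begin{thm}\label{thm:guess}
For every $q\geq2$, the problems $\GU_q$ and $\IX_q$ are $\NEXP$-complete.
\end{thm}

\begin{proof}
Membership is Theorem \ref{thm:upper}. Hardness follows from Theorem \ref{thm:lower} by Lemmata \ref{lem:uc} and \ref{lem:equiv}.
\end{proof}

For $q=2$ this shows that the fixed point problem of \cite{BDPR} stays $\NEXP$-complete when the digraph carries no signs and merely restricts which arguments a local function may read.

\section{Solvability in Hat Guessing Games}\label{sec:hat}

Finally we consider $\HAT_q$. A network must serve all its terminals, whereas a hat game needs only one vertex to be right. We bridge this difference with a cycle that the players can use only if every terminal of a given network decodes correctly.

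The network itself is simulated by vertices with two colours. Such a vertex is wrong exactly when its colour equals the complement of its guess. On the assignments where it is wrong, it thus behaves as a relay. This is the complementation step from the lower bound proof in \cite[Section 5]{Hannula}.

\begin{lem}\label{lem:hat24}
From a multiple-unicast network $\calN$ one can build in polynomial time a hat game, with two or four colours at each vertex, that has a winning strategy iff $\calN$ has a binary solution.
\end{lem}

\begin{proof}
Let $\calN$ have sources $h_1,\ldots,h_k$ and terminals $t_1,\ldots,t_k$, where $t_j$ demands $h_j$. Indices are taken modulo $k$. The game contains all vertices and arcs of $\calN$, with two colours at each vertex. For each $j$ we add a vertex $r_j$ with two colours, a \emph{master} $m_j$ with four colours, and the arcs
\[
m_j\to h_j,\qquad t_j\to m_j,\qquad r_j\to m_j,\qquad m_j\to r_{j+1}.
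\]

We describe the strategy of a two-colour vertex by the complement of its guess. A strategy for the game then amounts to the following data:
\begin{itemize}
\item functions $\eta_j,\gamma_j\colon[4]\to\{0,1\}$, belonging to $h_j$ and $r_{j+1}$, respectively;
\item a binary code for $\calN$ and an output function for each terminal, which together give $t_j$ a value $T_j(\bar h)$ for each message vector $\bar h$;
\item guesses $g_j(c,t)\in[4]$ of the masters, where $c$ and $t$ are the colours of $r_j$ and $t_j$.
\end{itemize}
The two-colour vertices induce an acyclic digraph. So each colouring $z\in[4]^k$ of the masters has exactly one extension on which all two-colour vertices are wrong. Write $\eta(z)=(\eta_1(z_1),\ldots,\eta_k(z_k))$. The strategy is winning iff
\begin{equation}\label{eq:win}
\text{for every }z\in[4]^k\text{ there is }j\text{ with }\ z_j=g_j\bigl(\gamma_{j-1}(z_{j-1}),\,T_j(\eta(z))\bigr).
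\end{equation}

Assume first that $\calN$ has a binary solution, so that we may take $T_j(\bar h)=h_j$. Identify the four colours with pairs of bits $(a,b)$. Put $\eta_j(a,b)=b$ and $g_j(c,t)=(1-c,t)$. Put $\gamma_j(a,b)=a$ for $j<k$, and $\gamma_k(a,b)=1-a$. If $z_j=(a_j,b_j)$, then $m_j$ is wrong iff $a_j=\gamma_{j-1}(z_{j-1})$. If all masters were wrong, we would have $a_1=\cdots=a_k$ and $a_1=1-a_k$. Hence \eqref{eq:win} holds.

Assume then that \eqref{eq:win} holds. Let
\[
L_j(c)=[4]\setminus\{g_j(c,0),g_j(c,1)\}.
\]
This set has at least two elements. If $r_j$ has colour $c$ and $z_j\in L_j(c)$, then $m_j$ is wrong whatever the colour of $t_j$.

Choose any elements $\lambda_j(c)\in L_j(c)$, and let $\varphi_j=\gamma_j\circ\lambda_j\colon\{0,1\}\to\{0,1\}$. Suppose that $\varphi_k\circ\cdots\circ\varphi_1$ has a fixed point $c_1$. Setting $z_j=\lambda_j(c_j)$ and $c_{j+1}=\varphi_j(c_j)$ then makes every master wrong, contrary to \eqref{eq:win}. So the composition is the negation. Consequently each $\varphi_j$ is the identity or the negation, and an odd number of them are negations.

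The choice of the $\lambda_j(c)$ was arbitrary. Hence $\gamma_j(u)\neq\gamma_j(v)$ for all $u\in L_j(0)$ and $v\in L_j(1)$. It follows that $L_j(0)$ and $L_j(1)$ partition $[4]$ into two pairs, and that $\gamma_j$ has the constant value $\varphi_j(c)$ on $L_j(c)$. In particular, $g_j(c,\cdot)$ is a bijection from $\{0,1\}$ onto $L_j(1-c)$.

Now fix $j$ and $c\in\{0,1\}$. Put $c_{j+1}=\varphi_j(1-c)$, and continue around the cycle by $c_{i+1}=\varphi_i(c_i)$ for $i\neq j$. Since the number of negations is odd, we arrive at $c_j=c$. Let
\[
Z=\{z\in[4]^k\mid z_j\in L_j(1-c)\text{ and }z_i\in L_i(c_i)\text{ for all }i\neq j\}.
\]
For $z\in Z$ we have $\gamma_{i-1}(z_{i-1})=c_i$ for every $i$. So all masters other than $m_j$ are wrong, and \eqref{eq:win} gives
\begin{equation}\label{eq:crit}
z_j=g_j\bigl(c,T_j(\eta(z))\bigr)\qquad\text{for all }z\in Z.
\end{equation}

Apply \eqref{eq:crit} to two members of $Z$ that differ only at $j$. Their images under $\eta$ must differ, so $\eta_j$ is injective on $L_j(1-c)$. This holds for all $j$ and $c$. Therefore $\eta$ maps $Z$ onto $\{0,1\}^k$. Applying $\eta_j$ to \eqref{eq:crit}, we obtain
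\[
h_j=\eta_j\bigl(g_j(c,T_j(\bar h))\bigr)\qquad\text{for all }\bar h\in\{0,1\}^k.
\]
Thus the inputs of $t_j$ determine $h_j$. As $j$ was arbitrary, the code is a solution of $\calN$.
\end{proof}

It remains to give all vertices the same number of colours. We use the classical modular strategy for cliques \cite{BHKL}. Related ways of attaching cliques to a game appear in \cite{GG,KL}.

\begin{lem}\label{lem:uniform}
Let $v$ be a vertex with $d<q$ colours in a hat game. Give $v$ exactly $q$ colours, and add vertices $w_1,\ldots,w_{q-d}$ with $q$ colours each. Let $v,w_1,\ldots,w_{q-d}$ all see one another, and let every old vertex that sees $v$ also see all the $w_i$. Then the new game has a winning strategy iff the old one has.
\end{lem}

\begin{proof}
Take a winning strategy for the old game. Let $\sigma$ be the sum modulo $q$ of the colours of $v,w_1,\ldots,w_{q-d}$. The vertex $w_i$ guesses the colour that would make $\sigma=d-1+i$. If all the $w_i$ are wrong, then $\sigma\in[d]$. The old vertices that see $v$ use $\sigma$ in place of its colour, guessing arbitrarily if $\sigma\notin[d]$. The vertex $v$ guesses the colour that would make $\sigma$ equal to its old guess. This strategy is winning.

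Conversely, take a winning strategy for the new game. Each $w_i$ sees only the rest of the clique, so it is right on exactly a $1/q$ fraction of the colourings of the clique. Hence all the $w_i$ are wrong on at least a $d/q$ fraction of these colourings. By averaging, we can fix the colours of the $w_i$ so that they are all wrong for at least $d$ colours of $v$. Restrict $v$ to $d$ such colours, and replace any guess of $v$ outside them by one of them. The result is a winning strategy for the old game.
\end{proof}

\begin{thm}\label{thm:hat}
For every $q\geq4$, the problem $\HAT_q$ is $\NEXP$-complete.
\end{thm}

\begin{proof}
Membership is Theorem \ref{thm:upper}. For hardness, reduce from $\UC_2$ by Lemma \ref{lem:hat24}, and then apply Lemma \ref{lem:uniform} once to each vertex with fewer than $q$ colours. Each application adds at most $q-2$ vertices, all with $q$ colours, so the reduction takes polynomial time.
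\end{proof}

Theorem \ref{thm:hat} also bears on dependence logic. Take $q=4$ in \eqref{eq:hat}, and encode each colour by two propositional variables. By downward closure and locality \cite{Hannula}, the resulting formula is valid iff the complete team satisfies it. So validity in propositional dependence logic is $\NEXP$-hard already for disjunctions in which each disjunct is a conjunction of two dependence atoms, and no literal occurs at all.

\section{Conclusion}\label{sec:concl}

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
problem & alphabet size & complexity & reference\\
\midrule
multicast solvability & $q\geq2$ & $\NEXP$-complete & Thm.~\ref{thm:mc}\\
multiple-unicast solvability & $q\geq2$ & $\NEXP$-complete & Thm.~\ref{thm:uc}\\
guessing number of digraphs & $q\geq2$ & $\NEXP$-complete & Thm.~\ref{thm:guess}\\
index coding & $q\geq2$ & $\NEXP$-complete & Thm.~\ref{thm:guess}\\
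hat guessing on digraphs & $q=2$ & in $\mathbf P$ & \cite{BHKL}\\
 & $q=3$ & in $\NEXP$ & Thm.~\ref{thm:upper}\\
 & $q\geq4$ & $\NEXP$-complete & Thm.~\ref{thm:hat}\\
\bottomrule
\end{tabular}
\medskip
\caption{Complexity for each fixed alphabet size $q$, with arbitrary codes and strategies.}\label{tab}
\end{table}

We have shown that network coding is $\NEXP$-complete over every fixed alphabet with at least two symbols, and that the same holds for guessing numbers and index coding (see Table \ref{tab}). For multicast networks, one layer of relays suffices. The hardness comes from relays that see many messages. The rigidity lemma forces nonlinear behaviour on a constant number of messages, and this is enough to make such relays act as the witnesses of a dependency quantified formula.

For hat guessing on digraphs the classification is complete except for three colours. With two colours the players win iff the digraph has a directed cycle \cite{BHKL}. With four or more colours the problem is $\NEXP$-complete. The proof of Lemma \ref{lem:hat24} needs the colours of a master to split into two pairs, and we do not know the complexity of $\HAT_3$. Our reductions also rely on the direction of the arcs. We leave open the complexity of guessing numbers, index coding, and hat guessing on undirected graphs.

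\end{document}
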